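\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Boundary regularity and generic finite dimensionality for degenerate parabolic equations with dynamic boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-Laplace evolution equation, $p>2$, with nonlinear dynamic boundary conditions in any dimension $N\geq 2$. First, we prove that the gradient of every bounded weak solution is continuous up to the boundary for positive times, so that the boundary condition holds in the classical sense. Then we turn to the global attractor, which can be infinite dimensional. We show that this happens only if some equilibrium degenerates at a critical point of the external forces. Finally, we prove that the forces for which no equilibrium does so form a set which is open in $C^{1}$ and dense in $C^{0}$. For all these forces the attractor has finite fractal dimension and an exponential attractor exists. For a dense subset of them there are finitely many equilibria, and every solution converges.
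\end{abstract}

\section{Introduction}

This article is about the degenerate equation
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+f(u)=h_1(x),\qquad \Delta_p u:=\operatorname{div}(|\nabla u|^{p-2}\nabla u),
\end{equation}
in $\Omega\times(0,\infty)$. Here $p>2$, and $\Omega\subset\R^N$, $N\geq2$, is a bounded domain with smooth boundary $\Gamma$. A diffusion coefficient in front of $\Delta_p$ can be removed by a change of time.

Under the standard boundary conditions, the existence of a global attractor is classical \cite{BV}, and so is the continuity of the gradient \cite{DF,Li}. The size of the attractor is more delicate. It is finite dimensional for $p=2$, but Efendiev and \^Otani \cite{EO1,EO2} found infinite dimensional attractors for $p>2$; see also \cite{ZN}. The diffusion vanishes where $\nabla u=0$, and there it cannot damp the small perturbations which $f$ amplifies. Positive results for degenerate equations usually keep the degeneracy away from the unstable range of $f$ (see \cite{EZ} and the survey \cite{Ze}). For \eqref{eq} this is hard to arrange, since $\nabla u$ may vanish at any value of $u$.

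We supplement \eqref{eq} with the \emph{dynamic} boundary condition
\begin{equation}\label{bc}
\partial_t u+b(x)|\nabla u|^{p-2}\partial_{\mathbf n}u+g(u)=h_2(x)
\end{equation}
on $\Gamma\times(0,\infty)$, where $b>0$. Non-degenerate problems of this kind have classical solutions \cite{Es,Gu}, and sharp bounds on the dimension of their attractors are given in \cite{G2,G1}. For $p>2$, weak solutions and attractors were constructed by Gal and Warma \cite{GW} and by You and Zhong \cite{YZ}. Gal \cite{G1} obtained an attractor bounded in $W^{1,p}\cap L^\infty$ for nonlinearities of arbitrary polynomial growth, which may compete with each other. His dimension estimate is confined to $p=2$, and he points to the low regularity of weak solutions as an obstacle in the degenerate case.

To our knowledge, two basic questions about \eqref{eq}--\eqref{bc} have remained open. The first is whether the gradient is continuous, or even bounded, near $\Gamma$. The estimates for conormal problems \cite{Li,GYZ} do not apply, because the flux in \eqref{bc} contains $\partial_tu$, which is at best known to be bounded. Bounded Neumann data do not give a bounded gradient even for the Laplacian. The second question is whether the attractor is finite dimensional in any generality when $f$ or $g$ is not monotone.

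Our goal is to answer both questions. We prove the following.
\begin{itemize}
\item[(A)] Every bounded weak solution has a gradient which is continuous on $\Ob$ for $t>0$, with a uniform modulus (Theorem \ref{reg}). No sign or growth condition on $f,g$ is needed.
\item[(B)] The attractor has finite fractal dimension unless some equilibrium has a \emph{singular point} (Theorem \ref{fin}). This is a critical point of the forces at which the equilibrium has zero gradient and equals a zero of the reaction term that is not linearly stable.
\item[(C)] For given $p,\Omega,b,f,g$, the forces $(h_1,h_2)$ with no singular equilibrium form a set which is open in $C^1$ and dense in $C^0$ (Theorem \ref{dense}).
\end{itemize}
The word generic in the title refers to (C). We do not prove density in $C^1$. Our arguments use compactness, so they give neither a H\"older modulus in (A) nor an explicit dimension bound in (B).

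As an illustration, let $\Omega$ be the unit ball and let $f=g$ be bistable: $f(s)=-s$ near $0$, and $f'\geq1$ outside $[-1,1]$.

\noindent\textbf{Case (i)}: If $h_1=h_2=0$, the attractor is infinite dimensional (Remark \ref{inf}).

\noindent\textbf{Case (ii)}: If $h_1=h_2=\gamma x_1$ with $\gamma>\max_{[-1,1]}|f|$, it is finite dimensional for every $p>2$, by (B).

\noindent\textbf{Case (iii)}: By (C), there are also forces of arbitrarily small amplitude for which it is finite dimensional, and remains so under $C^1$-small perturbations.

We borrow several ideas. The bound on $\partial_tu$ is the homogeneity argument of B\'enilan and Crandall \cite{BC}. The proof of (A) separates small and large gradients as in \cite{DF}, and uses De Giorgi's method for an evolution on the boundary, in the spirit of Caffarelli and Vasseur \cite{CV}. Here the bulk coefficients are merely measurable, and we replace the Poisson kernel by Meyers' estimate. For (B) we compare one solution with translates of another, as in the sliding method \cite{BN}. A translation by $K$ times the size of the difference costs little where the gradient is small, and it produces a damping of order $K$ through the forces. For elliptic equations, Damascelli and Sciunzi \cite{DS} showed that a source of one sign compensates for the degeneracy. In (C), the area formula plays the role that the Sard--Smale theorem has for $p=2$ \cite{BV}.

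The paper is organized as follows. Section 2 contains the assumptions and the proof of (A). Section 3 is devoted to (B) and (C). The Appendix contains a Liouville theorem for the half-space, which is used in Section 2.

\section{Regularity in $C^1$-space}

Let $m$ be the measure $dx\oplus dS/b$ on $\Ob$, and let $\X^q=L^q(\Ob,m)$, with norm $\|\cdot\|_q$. A function in $W^{1,p}(\Omega)$ is given on $\Gamma$ by its trace. We write $h=(h_1,h_2)$, $V(\xi)=|\xi|^{p-2}\xi$, and
\[
R(x,s)=f(s)-h_1(x)\quad(x\in\Omega),\qquad R(x,s)=g(s)-h_2(x)\quad(x\in\Gamma).
\]

\begin{definition}
A \emph{solution} on an interval $I$ is a bounded function $u\in C(I;\X^2)\cap L^p_{loc}(I;W^{1,p}(\Omega))$ such that, in the sense of distributions on $I$,
\begin{equation}\label{weak}
\int(\partial_tu+R(x,u))\phi\,dm+\int_\Omega V(\nabla u)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in W^{1,p}(\Omega).
\end{equation}
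An \emph{equilibrium} is a solution which does not depend on time.
\end{definition}

We use two assumptions.

\medskip
(H1) $b\in C^\infty(\Gamma)$ is positive, $f,g\in C^2(\R)$, and $h\in C^1(\Ob)\times C^1(\Gamma)$.

\medskip
(H2) For every $K$ there is $M$ with the following property. If $\|h\|_\infty\leq K$, then solutions with data in $\X^\infty$ are global, and satisfy $|u|\leq M$ after a time which is uniform on bounded sets of data.

\medskip
By comparison with functions of $t$, (H2) holds if $f(s)\operatorname{sgn}s$ and $g(s)\operatorname{sgn}s$ tend to $+\infty$ as $|s|\to\infty$. For absorbing balls in $\X^\infty$ when $f$ and $g$ compete, see \cite{G1}.

We only estimate solutions bounded by a fixed $M$. After changing $f,g$ outside $[-2M,2M]$, we may thus assume $|f'|,|g'|\leq L$. By the theory of subdifferentials \cite{Br,GW}, solutions are unique and obey the comparison principle. For positive times they satisfy
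\begin{equation}\label{lyap}
\frac{d}{dt}\Big(\frac1p\int_\Omega|\nabla u|^pdx+\int\!\!\int_0^uR(x,s)\,ds\,dm\Big)=-\|\partial_tu\|_2^2 .
\end{equation}

\begin{theorem}\label{reg}
Assume (H1). Let $u$ be a solution on $[0,T]$ with $|u|\leq M$, and let $0<\tau<T$. Then $\partial_tu$ and $\nabla u$ are bounded, and $\nabla u$ is uniformly continuous, on $\Ob\times[\tau,T]$. The bounds and the modulus depend only on $\tau,M,p,\Omega,b,f,g$ and $\|h\|_{C^1}$. In particular, $\partial_tu$ is continuous on $\Gamma\times(0,T]$ and \eqref{bc} holds pointwise.
\end{theorem}

The proof needs some preparation.

\medskip\noindent\emph{The time derivative.} For $\lambda$ near $1$, the function $\lambda u(x,\lambda^{p-2}t)$ solves \eqref{weak} with an additional source of size $O(|\lambda-1|)$. Its initial value differs from that of $u$ by $O(|\lambda-1|)$. By comparison, it stays within $O(|\lambda-1|)$ of $u$ on bounded time intervals. Shifting the origin of time, we obtain $|\partial_tu|\leq C$ for $t\geq\tau/2$.

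\medskip\noindent\emph{Charts.} Let $x_0\in\Gamma$. Choose coordinates $x'$ on $\Gamma$, isometric at $x_0$, in which $dS/b=dx'/b(x_0)$. Extend them as constants along the normal lines, and choose $x_N>0$ along these lines so that the volume element is $dx$. Then $m$ is invariant under tangential translations, and $V$ is replaced by
\[
\mathbf a(x,\xi)=(\mathsf g(x)\xi\cdot\xi)^{(p-2)/2}\mathsf g(x)\xi ,
\]
with a smooth positive matrix $\mathsf g$ such that $\mathsf g(0)=I$. We have
\begin{equation}\label{mono}
\mathbf a(x,\xi)-\mathbf a(x,\xi')=A(\xi-\xi'),\qquad c(|\xi|+|\xi'|)^{p-2}\leq A\leq C(|\xi|+|\xi'|)^{p-2},
\end{equation}
for a symmetric matrix $A$, and the same holds for $V$. We write $B_r^+=B_r\cap\{x_N>0\}$, $\Gamma_r=B_r\cap\{x_N=0\}$, $I_r=(-r,0]$ and $Q_r=B_r^+\times I_r$.

\medskip\noindent\emph{Elliptic estimates.} At each time, $u$ solves a conormal problem with bounded data. We use two standard facts about solutions $v$ of such problems in $B_1^+$.

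(E1) For some $\beta\in(0,1)$ we have $\|v\|_{C^\beta(B^+_{3/4})}+\|\nabla v\|_{L^p(B^+_{3/4})}\leq C(1+\|v\|_{L^2(B_1^+)})$. Indeed, the boundary datum is the divergence of a bounded field, so the interior theory \cite{LU} applies after reflection.

(E2) In interior balls, $v$ is bounded in $C^{1,\beta}$ in terms of its oscillation and the data \cite{Di}.

\noindent Since $u$ is Lipschitz in time, (E2) makes $\nabla u$ equicontinuous in $(x,t)$ away from $\Gamma$.

\medskip\noindent\emph{Rescaling.} For $t_0\geq\tau$, small $r$ and $\lambda\geq1$, set
\[
u_{r,\lambda}(x,t)=\frac{u\big(rx,\;t_0+r\lambda^{2-p}t/b(x_0)\big)-u(0,t_0)}{\lambda r}.
\]
We say that a function $u$ on $Q_1$ belongs to $\mathcal P(K,\eta)$ if
\begin{equation}\label{loc}
\int_{\Gamma_1}(\partial_tu-G)\phi\,dx'+\int_{B_1^+}\mathbf a(x,\nabla u)\cdot\nabla\phi\,dx=\int_{B_1^+}F\phi\,dx
\end{equation}
for all $\phi\in C^1_c(B_1)$, where
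\[
|\partial_tu|,|G|\leq K,\qquad |F|,|\nabla\mathsf g|\leq\eta,\qquad |G(x',t)-G(0,t)|\leq\eta|x'|^\beta .
\]
The functions $u_{r,\lambda}$ belong to $\mathcal P(C\lambda^{1-p},Cr^\beta)$. Note that the time derivative in the bulk has become part of $F$.

\medskip\noindent\emph{The excess.} Let $r^2|v|_r^2$ be the mean of $v^2$ over $B_r^+$ plus its mean over $\Gamma_r$. Let $\ell_r(\cdot,t)$ be the affine function which minimizes $|u(t)-\ell|_r$, and let $e_r(t)$ be its gradient. Put
\[
E(r)^2=\frac1r\int_{I_r}|u-\ell_r|_r^2\,dt .
\]
The slope must be allowed to depend on time, since \eqref{loc} does not smooth in time in the bulk. The next lemma shows that a flat solution with nonzero slope stays flat at all smaller scales.

\begin{lemma}\label{flat}
For every $K\geq1$ there are $\eps_*,\alpha,C>0$ with the following property. Let $u\in\mathcal P(K,\eta)$ satisfy $2/K\leq|e_1|\leq K/2$ on $I_1$, and $\eps:=E(1)+\eta^{1/2}\leq\eps_*$. Then, at $t=0$ and for all $0<r\leq1$,
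\[
|u-\ell_r|_r\leq C\eps^{2/3}r^\alpha,\qquad |e_r-e_1|\leq C\eps^{2/3}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1} (Reduction to one scale). The functions $e_r$ and $|u-\ell_r|_r$ of $t$ have Lipschitz constant $C/r$. Hence, if $E(r)\leq1$,
\begin{equation}\label{sup}
\sup_{I_r}|u-\ell_r|_r\leq CE(r)^{2/3}.
\end{equation}
We will find $\sigma\in(0,1/8)$ such that
\begin{equation}\label{decay}
E(\sigma)\leq\eps/2\qquad\text{whenever $1/K\leq|e_1|\leq K$ and $\eps$ is small.}
\end{equation}
This suffices. Indeed, $\sigma^{-1}u(\sigma x,\sigma t)$ belongs to $\mathcal P(K,\sigma^\beta\eta)$, and \eqref{sup} gives $|e_{r'}-e_r|\leq CE(r)^{2/3}$ for $\sigma r\leq r'\leq r$. By induction, $E(\sigma^k)$ decays geometrically and the slopes move by at most $C\eps^{2/3}$ in total. So they never leave the range required in \eqref{decay}.

\textbf{Step 2} (Energy bounds). Suppose that \eqref{decay} fails along a sequence $u_n$ with $\eps_n\to0$. Fix a cut-off $\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Add to the minimizer $\ell_1$ of $u_n$ an affine function of $x'$, so that the result $l_n$ satisfies $\int_{\Gamma_1}\zeta^p(u_n-l_n)q=0$ for all affine $q$. Put $v_n=(u_n-l_n)/\eps_n$. Then $v_n$ is bounded in $L^2(Q_1)$ and in $L^2(\Gamma_1\times I_1)$. By \eqref{sup} and (E1), $\eps_nv_n\to0$ uniformly on $B_{3/4}^+\times I_1$. Along a subsequence, $\nabla l_n\to e(t)$ uniformly, with $1/K\leq|e|\leq K$.

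Call $\phi$ \emph{admissible} if its trace on $\Gamma_1$ is orthogonal to the affine functions. For such $\phi$, the terms $\partial_tl_n$, $G(0,t)$ and $V(\nabla l_n)$ contribute nothing to \eqref{loc}. Since $\eta_n\leq\eps_n^2$, we obtain
\begin{equation}\label{lin}
\Big|\int_{\Gamma_1}\partial_tv_n\,\phi+\int_{B_1^+}A_n\nabla v_n\cdot\nabla\phi\Big|\leq C\eps_n\|\phi\|_{W^{1,1}} .
\end{equation}
Here $A_n$ is the matrix in \eqref{mono} for $\nabla u_n$ and $\nabla l_n$. It is comparable to $(1+\eps_n|\nabla v_n|)^{p-2}$. Set
\[
D_n(t)=\int_{B^+_{1/2}}(1+\eps_n|\nabla v_n|)^{p-2}|\nabla v_n|^2dx .
\]
The function $\zeta^pv_n$ is admissible. Testing with it and a cut-off in time, and using $\eps_n^{p-2}|v_n|^p\leq v_n^2$, gives $\int_{I_{1/2}}D_n\,dt\leq C$. We may also test \eqref{loc} at a fixed time with $\zeta^p(u_n-l_n)$, regarding $\partial_tu_n$ as a bounded datum. This gives $\eps_n^2D_n(t)\to0$ uniformly in $t$.

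Let $A(t)=DV(e(t))$. We split $B_{1/2}^+$ according to whether $\eps_n|\nabla v_n|\leq\theta$ or not, and find
\[
\|(A_n-A)\nabla v_n\|_{L^1(B^+_{1/2})}\leq(o_\theta(1)+o(1))D_n^{1/2}+C_\theta\,\eps_nD_n ,
\]
where $o_\theta(1)\to0$ as $\theta\to0$. Since $\eps_nD_n=o(1)D_n^{1/2}$, it follows that
\begin{equation}\label{res}
(A_n-A)\nabla v_n\to0\quad\text{in }L^2(I_{1/2};L^1(B_{1/2}^+)).
\end{equation}

\textbf{Step 3} (The traces). A subsequence of $v_n$ converges weakly in $L^2(I_{1/2};H^1(B_{1/2}^+))$ to some $v$. By \eqref{lin} and the Aubin--Lions--Simon theorem \cite{Si}, the traces converge strongly in $L^2(\Gamma_{1/2}\times I_{1/2})$, modulo affine functions of $x'$. The limit satisfies
\[
\int_{\Gamma_{1/2}}\partial_tv\,\phi+\int_{B_{1/2}^+}A(t)\nabla v\cdot\nabla\phi=0
\]
for admissible $\phi$. The tangential differences of $v$ satisfy the same equation, because $A$ does not depend on $x$. The energy estimate of Step 2 bounds a solution locally in $L^2H^1$ by its $L^2$-norms in the bulk and on the boundary. Applied to iterated differences, it gains half a tangential derivative at each step. Hence the trace $\psi$ of $v$ satisfies $\int_{I_{1/4}}\|\psi\|_{C^3(\Gamma_{1/4})}^2dt\leq C$, with $C$ depending only on $K,N,p$.

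\textbf{Step 4} (The bulk). Let $w\in H^1(B_{1/4}^+)$ and $\psi\in C^3(\overline\Gamma_{1/4})$. Suppose that $|\int A\nabla w\cdot\nabla\phi|\leq\varrho\|\nabla\phi\|_\infty$ for all $\phi\in C_c^1(B_{1/4}^+)$, where $A$ is one of the constant matrices above. Then
\begin{equation}\label{ehr}
\inf_\ell|w-\ell|_\sigma\leq C\sigma\big(\|w\|_{H^1}+\|\psi\|_{C^3}\big)+C_\sigma\big(\varrho+\|w-\psi\|_{L^2(\Gamma_{1/4})}\big).
\end{equation}
Indeed, if $\varrho=0$ and $w=\psi$ on $\Gamma_{1/4}$, this is the Schauder estimate. The general case follows by contradiction, after doubling $C$, because $|\cdot|_\sigma$ is continuous under weak convergence in $H^1$.

We apply \eqref{ehr} to $v_n(t)$, correcting $\psi(t)$ by the affine functions of Step 3. By \eqref{lin} and \eqref{res}, the last bracket tends to zero in $L^2(I_{1/4})$. Therefore $\limsup E_n(\sigma)/\eps_n\leq C\sigma^{1/2}$. This is a contradiction if $\sigma$ was fixed small enough.
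\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Fix $x_0\in\Gamma$ and $t_0\geq\tau$. All constants below are uniform in these points and in $u$.

\textbf{Step 1} (The gradient is bounded). Let $\omega(r)=r^{-1}\operatorname{osc}_{B_r^+}u(t_0)$. We claim that there are $r_0,\lambda_0,\vartheta,C$ such that, if $r\leq r_0$ and $\lambda:=\omega(r)\geq\lambda_0$, then
\[
\text{either}\quad\omega(\vartheta r)\leq\lambda/2,\qquad\text{or}\quad\omega(r')\leq C\lambda\ \text{ for all }r'\leq r .
\]
As $r\to0$ and $\lambda\to\infty$, every limit of $u_{r,\lambda}$ is independent of time and $p$-harmonic, with zero flux on $\Gamma_1$ and oscillation at most $1$. By reflection and (E2), it is bounded in $C^{1,\beta}(B_{1/2}^+)$. Thus, given $\vartheta$, we can choose $r_0$ and $\lambda_0$ so that $|u_{r,\lambda}-\ell|\leq C\vartheta^{1+\beta}$ on $Q_\vartheta$. Here $\ell$ is affine and $|\nabla\ell|\leq C$, with $C$ independent of $\vartheta$.

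Let $\vartheta$ be small. If $|\nabla\ell|\leq1/8$, the first alternative holds. Otherwise Lemma \ref{flat} applies at the scale $\vartheta$, and together with (E1) it gives the second alternative. Iterating the claim along the radii $\vartheta^kr_0$ shows that $\omega$ is bounded. By (E2), $\nabla u$ is bounded. We may apply this with a smaller $\tau$.

\textbf{Step 2} (Flatness at all small scales). Take any sequence of solutions, of points $(x_0,t_0)$ and of radii $r\to0$. By Step 1, a subsequence of $u_{r,1}$ converges locally uniformly to a Lipschitz function on $\overline{\R^N_+}\times(-\infty,0]$. The gradients converge locally uniformly in the interior. The limit solves \eqref{loc} with $\mathbf a=V$, $F=0$ and constant $G$. After subtracting $Gt$ we may apply Lemma \ref{liou}. So the limit is affine in $x$, with a slope independent of $t$.

Write $e(r)$ for the slope $e_1(0)$ of $u_{r,1}$. We have shown that three quantities tend to zero with $r$, uniformly: the excess $E(1)$ of $u_{r,1}$, the oscillation of its slope $e_1$ on $I_1$, and $|\nabla u((0,r),t_0)-e(r)|$.

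\textbf{Step 3} (The slopes converge). Let $\delta>0$. By Step 2 and Lemma \ref{flat}, there is $r_0$ with the following property: if $r_1\leq r_0$ and $|e(r_1)|\geq\delta$, then $|e(r)-e(r_1)|\leq\delta$ for all $r\leq r_1$. Let $r_1$ be the largest such radius, if there is one. Then either $r_1=r_0$ or $|e(r_1)|=\delta$. In all cases $|e(r)-e(r_0)|\leq3\delta$ for $r\leq r_0$.

Thus $\nabla u$ converges uniformly along the normal lines as $\Gamma$ is approached. Since $\nabla u$ is equicontinuous away from $\Gamma$, it is equicontinuous up to $\Gamma$. The last assertion now follows from \eqref{weak}.
\end{proof}

\section{Global Attractors}

From now on we assume (H1) and (H2), and denote the solution semigroup by $S(t)$. Let $\mathcal B$ be the closure in $C^1(\Ob)$ of the set of all $u(1)$, where $u$ is a solution with $|u|\leq M$ on $[0,\infty)$. By Theorem \ref{reg}, $\mathcal B$ is compact and positively invariant, and it absorbs the bounded sets of $\X^\infty$. Solutions starting in $\mathcal B$ satisfy the conclusions of that theorem uniformly on $[0,\infty)$. The global attractor is
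\[
\mathcal A=\bigcap_{t\geq0}S(t)\mathcal B .
\]
It consists of the values of all bounded complete solutions. It therefore coincides with the attractor of \cite{G1,GW} whenever the latter is bounded in $\X^\infty$.

We measure the stability of the reaction by the lower semicontinuous function
\[
\rho(x,s)=f'(s)\quad(x\in\Omega),\qquad\rho(x,s)=\min\{f'(s),g'(s)\}\quad(x\in\Gamma).
\]

\begin{definition}
The \emph{critical set} $\mathcal C$ of $h$ consists of the points $x\in\Omega$ with $\nabla h_1(x)=0$, and of the points $x\in\Gamma$ at which no tangent vector $e$ satisfies both $\partial_eh_1>0$ and $\partial_eh_2>0$. A \emph{singular point} of an equilibrium $z$ is a point $x\in\mathcal C$ such that
\[
\nabla z(x)=0,\qquad R(x,z(x))=0,\qquad\rho(x,z(x))\leq0 .
\]
\end{definition}

The set $\mathcal C$ is closed. On $\Gamma$, the second condition follows from the first by \eqref{bc}.

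\subsection{Finite dimensionality}

\begin{theorem}\label{fin}
Suppose that no equilibrium has a singular point. Then $\mathcal A$ has finite fractal dimension in $\X^2$ and in $C(\Ob)$. Moreover, there is an exponential attractor: a compact, positively invariant set of finite fractal dimension in $C(\Ob)$ which attracts the bounded sets of $\X^\infty$ exponentially fast.
\end{theorem}

In this subsection all solutions start in $\mathcal B$. By \eqref{mono}, the difference $W=v-u$ of two solutions satisfies
\begin{equation}\label{diff}
\int(\partial_tW+cW)\phi\,dm+\int_\Omega A\nabla W\cdot\nabla\phi\,dx=0,
\end{equation}
where $|c|\leq L$ and $A$ is comparable to $(|\nabla u|+|\nabla v|)^{p-2}$. Suppose that $\|W(0)\|_4\leq2\eps$ and put $w=W/\eps$. Testing with $w$ and $w^3$ gives
\begin{equation}\label{en}
\sup_{[0,T]}\|w\|_4+\int_0^T\!\!\int_\Omega(1+w^2)A\nabla w\cdot\nabla w\,dx\,dt\leq C_T .
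\end{equation}

We say that $x\in\mathcal C$ is \emph{frozen} for $u$ on $[0,T]$ if $\nabla u(x,t)=0$ and $\partial_tu(x,t)+R(x,u(x,t))=0$ for all $t\in[0,T]$. On $\Gamma$, the second condition again follows from the first.

\begin{lemma}\label{frozen}
Under the assumption of Theorem \ref{fin}, there is $T$ such that $\int_0^T\rho(x,u(x,t))\,dt\geq4$ for every solution $u$ and every point $x$ frozen on $[0,T]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_n,x_n$ with $T_n\to\infty$. Put
\[
d_n(t)=\|\partial_tu_n(t)\|_2^2+|\partial_tu_n(x_n,t)|^2 .
\]
Then $\int_0^{T_n}d_n\,dt\leq C$, by \eqref{lyap} and because a scalar ordinary differential equation is a gradient flow. So at some time $t_n$ we have
\[
T_n^{1/2}d_n(t_n)+\rho(x_n,u_n(x_n,t_n))\leq CT_n^{-1/2}.
\]
Since $\rho\geq-L$, we get $d_n(t_n)\to0$. Along a subsequence, $u_n(t_n)$ converges in $C^1(\Ob)$ to an equilibrium, and $x_n$ converges to a singular point of it.
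\end{proof}

The next lemma shows that the forces damp differences wherever the gradient is small. Let $x_0\notin\mathcal C$. We use the chart of Section 2 if $x_0\in\Gamma$, and Euclidean coordinates otherwise. There are a ball $B$ centered at $x_0$, a unit vector $e$ and $\gamma>0$ such that $\partial_eh_1\geq\gamma$ on the doubled ball. If $x_0\in\Gamma$, we take $e$ tangential and also require $\partial_eh_2\geq\gamma$. If $x_0\in\Omega$, we take the doubled ball inside $\Omega$.

\begin{lemma}\label{slide}
Let $\zeta\in C_c^1(B\times(0,T))$ and $K\geq1$, and let $d$ be smaller than the radius of $B$. Suppose that $|\nabla u|,|\nabla v|\leq1/(4K)$ within spatial distance $d$ of the support of $\zeta$, and that $W=v-u$ satisfies $2K\sup|W|\leq d$. Then
\[
K\iint W^4\zeta^2\,dm\,dt\leq C\iint W^4\big(\zeta^2+|\partial_t\zeta|^2+|\nabla\zeta|^2\big)\,dm\,dt,
\]
where $C$ does not depend on $K,d,\zeta,u,v$.
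\end{lemma}

\begin{proof}
For $0<k\leq2\sup|W|$, put $s=Kk$, $\tilde u(x,t)=u(x+se,t)$ and $Y=v-\tilde u-k$. On the support of $\zeta$ we have $|\tilde u-u|\leq k/4$, so that
\begin{equation}\label{YW}
W-\tfrac54k\leq Y\leq W-\tfrac34k .
\end{equation}
We subtract the equation of $\tilde u$ from that of $v$ and test with $Y_+\zeta^2$. On $\{Y>0\}$ the reaction terms satisfy
\[
R(x,v)-R(x+se,\tilde u)\geq\gamma Kk-L(Y+k).
\]
The difference of the fluxes is $A\nabla Y+H$, where $c|\nabla\tilde u|^{p-2}\leq A\leq C$. The term $H$ comes from the dependence of $\mathbf a$ on $x$, and $|H|\leq Cs|\nabla\tilde u|^{p-1}$. Thus $A^{-1}H\cdot H\leq Cs^2|\nabla\tilde u|^p\leq Ck^2$. Young's inequality now gives
\[
\gamma Kk\iint Y_+\zeta^2\,dm\,dt\leq C\iint_{\{Y>0\}}(Y+k)^2\big(\zeta^2+|\partial_t\zeta|^2+|\nabla\zeta|^2\big)\,dm\,dt .
\]
By \eqref{YW}, both $k$ and $Y+k$ are at most $\frac43W$ on $\{Y>0\}$. Multiplying by $k$ and integrating in $k$, we obtain the claim with $W_+$ in place of $W$. It remains to exchange $u$ and $v$.
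\end{proof}

\begin{proposition}\label{cover}
Let $T$ be as in Lemma \ref{frozen}. There are $\eps_0>0$ and $n_0$ with the following property. If $u_0\in\mathcal B$ and $\eps\leq\eps_0$, then the image under $S(T)$ of $\{v_0\in\mathcal B:\|v_0-u_0\|_4\leq\eps\}$ contains at most $n_0$ points with mutual distances greater than $\eps/2$ in $\X^4$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\eps_n\to0$ and solutions $u_n,v_{n,1},\dots,v_{n,n}$ such that $\|v_{n,i}(0)-u_n(0)\|_4\leq\eps_n$, while the $v_{n,i}(T)$ are more than $\eps_n/2$ apart. Along a subsequence, all these solutions and their gradients converge uniformly on $\Ob\times[0,T]$ to one solution $u$ and its gradient. By Theorem \ref{reg}, the set $\mathcal G=\{\nabla u\neq0\}$ is open in $\Ob\times[0,T]$.

\textbf{Step 1} (The non-degenerate region). Let $\zeta$ be a cut-off supported in $\mathcal G$, and let $w=(v_{n,i}-u_n)/\eps_n$ with $n$ large. By \eqref{en} and \eqref{diff}, the functions $\zeta w$ and $\zeta^2w^2$ are bounded in $L^2(0,T;H^1)\cap L^\infty(0,T;\X^2)$, and $\partial_t(\zeta w)$ is bounded in $L^2(0,T;(H^1)^*)$. So the functions $\zeta w$ are precompact in $L^2(dm\,dt)$ and bounded in $L^q(dm\,dt)$ for some $q>4$. Hence they are precompact in $L^4(dm\,dt)$.

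By the pigeonhole principle and a diagonal argument, we can choose two of the $v_{n,i}$, which we rename $u_n$ and $v_n$, such that $w_n=(v_n-u_n)/\eps_n$ satisfies
\[
\|w_n(0)\|_4\leq2,\qquad\|w_n(T)\|_4>\tfrac12,\qquad w_n\to0\ \text{ in }L^4_{loc}(\mathcal G).
\]
We may assume that $w_n^4\,dm\,dt$ converges weakly to a measure $\mu$ on $\Ob\times[0,T]$. This measure vanishes on $\mathcal G$ and on every time slice. In particular,
\begin{equation}\label{van}
\iint w_n^4\,(|\nabla u_n|+|\nabla v_n|)^{p-2}\,dx\,dt\to0 .
\end{equation}

\textbf{Step 2} (Non-critical points). Let $B$ be as in Lemma \ref{slide}, and let $\zeta_0\in C_c^1(B\times(0,T))$. Given $K$, choose $\chi$ equal to $1$ near $\{\nabla u=0\}$ and supported in $\{|\nabla u|<1/(8K)\}$. For large $n$ the lemma applies with $\zeta=\zeta_0\chi$. Since $\chi=1$ near the support of $\mu$, we get
\[
K\int\zeta_0^2\,d\mu\leq C\int\big(\zeta_0^2+|\partial_t\zeta_0|^2+|\nabla\zeta_0|^2\big)\,d\mu .
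\]
Letting $K\to\infty$, we conclude that $\mu$ is supported in $\Sigma:=\{(x,t):x\in\mathcal C,\ \nabla u(x,t)=0\}$.

\textbf{Step 3} (A transport inequality). Let $\Phi(x,t,s)\geq0$ be of class $C^1$, and independent of $s$ for $x$ near $\Gamma$. Put $\phi_n=\Phi(x,t,u_n)$ and test \eqref{diff} with $4w_n^3\phi_n$. The term containing $\nabla\phi_n$ tends to zero, by \eqref{en} and \eqref{van}. Hence
\[
\Big[\int w_n^4\phi_n\,dm\Big]_0^T\leq\iint w_n^4\big(\Phi_t+\Phi_s\,\partial_tu_n-4c_n\Phi\big)\,dm\,dt+o(1).
\]
Next, test the equation of $u_n$ with $w_n^4\psi$, where $\psi\in C^1$ vanishes near $\Gamma$. The flux term tends to zero for the same reason, so
\[
\iint w_n^4\psi\,(\partial_tu_n+R(x,u_n))\,dx\,dt\to0 .
\]
Since $\partial_tu_n$ is bounded, this extends to continuous $\psi$, and in particular to $\psi=\Phi_s(x,t,u)$. Finally, $c_n\geq\rho(x,u)-o(1)$ and $\rho$ is lower semicontinuous. Altogether,
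\begin{equation}\label{trans}
\limsup_{n\to\infty}\Big[\int w_n^4\phi_n\,dm\Big]_0^T\leq\int\big(\Phi_t-R\,\Phi_s-4\rho\,\Phi\big)(x,t,u(x,t))\,d\mu .
\end{equation}

\textbf{Step 4} (Conclusion). Choose $\rho_0\in C^1(\Ob\times[0,T])$ such that
\[
\min\{f',g'\}(u)-1/T\leq\rho_0\leq\min\{f',g'\}(u).
\]
By Lemma \ref{frozen} and compactness, we have $\int_0^T\rho_0(x,t)\,dt\geq2$ whenever $x$ is close to $\Gamma$ and $\{x\}\times[0,T]\subset\Sigma$. Let $\chi\in C_c^\infty(\Omega)$, $0\leq\chi\leq1$, be such that $1-\chi$ is supported in this neighborhood of $\Gamma$.

Let $P_1(x,t,s)\geq0$ and $P_2(x,t)\geq0$ be smooth functions whose zero sets are the graph of $u$ over $\Sigma$ and $\Sigma$ itself. Let $y(t')$ solve $y'=h_1(x)-f(y)$ with $y(t)=s$. For $j\geq1$ define
\begin{align*}
\Phi^1_j(x,t,s)&=\chi(x)\exp\Big(-\int_t^T\big[4f'(y(t'))+jP_1(x,t',y(t'))\big]dt'\Big),\\
\Phi^2_j(x,t)&=(1-\chi(x))\exp\Big(-\int_t^T\big[4\rho_0+jP_2\big](x,t')\,dt'\Big).
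\end{align*}
For both functions, the integrand on the right of \eqref{trans} is nonpositive on $\Sigma$. Their sum $\Phi_j$ equals $1$ at $t=T$. Hence
\[
\limsup_{n\to\infty}\|w_n(T)\|_4^4\leq16\max_{x}\Phi_j(x,0,u(x,0)).
\]
As $j\to\infty$, $\Phi_j^1(x,0,u(x,0))$ decreases to zero unless $x$ is frozen, and then it is at most $e^{-16}$. Likewise, $\Phi_j^2(x,0)$ decreases to a limit which is at most $e^{-8}$. For a decreasing sequence of continuous functions on a compact set, the maxima converge to the maximum of the limit. We obtain $2^{-4}\leq16(e^{-16}+e^{-8})$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
By Proposition \ref{cover} and induction, $S(kT)\mathcal B$ contains a $2^{-k}\eps_0$-net $\mathcal N_k$ for the $\X^4$-norm with at most $Cn_0^k$ points. Since $\mathcal A\subset S(kT)\mathc B$ for all $k$, the attractor has finite fractal dimension in $\X^4$. Now let
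\[
\mathcal M=\mathcal A\cup\{S(t)a:\ t\geq0,\ a\in\mathcal N_k,\ k\geq0\}.
\]
This set is positively invariant and attracts $\mathcal B$ exponentially, as in \cite{EMZ}. For each $k$, the part of $\mathcal M$ outside $S(kT)\mathcal B$ lies on at most $Ckn_0^k$ compact arcs in $\mathcal M$, each of length at most $Ck$. So $\mathcal M$ is compact and has finite fractal dimension. Finally, the elements of $\mathcal B$ are uniformly Lipschitz. Hence the norms of $\X^2$, $\X^4$ and $C(\Ob)$ are H\"older equivalent on $\mathcal B$.
\end{proof}

\subsection{Generic forces}

\begin{theorem}\label{dense}
Fix $p,\Omega,b,f,g$, and let $\mathcal O$ be the set of forces for which no equilibrium has a singular point. Then $\mathcal O$ is open in $C^1(\Ob)\times C^1(\Gamma)$ and dense in $C(\Ob)\times C(\Gamma)$. The conclusions of Theorem \ref{fin} hold for every $h\in\mathcal O$. Moreover, the smooth $h\in\mathcal O$ with finitely many equilibria are also dense, and for them every solution converges in $C^1(\Ob)$ to an equilibrium.
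\end{theorem}

We will use the following consequence of (H2), (E1) and (E2). Let $h^n$ be bounded in $\X^\infty$ and converge to $h$ in $\X^1$. Then any sequence of equilibria for $h^n$ has a subsequence which converges uniformly to an equilibrium for $h$. If $h^n\to h$ in $C^1$, the convergence is in $C^1(\Ob)$, by Theorem \ref{reg}.

The critical set on $\Gamma$ need not be finite, so we first simplify it. We call a smooth pair $h$ \emph{simple} if $\mathcal C=\{x^1,\dots,x^J\}$ is finite and the following holds.
\begin{itemize}
\item Each $x^j\in\Omega$ is a non-degenerate critical point of $h_1$.
\item Each $x^j\in\Gamma$ is a non-degenerate critical point of $h_2$, at which the first and second derivatives of $h_1|_\Gamma-h_2$ vanish.
\end{itemize}

\begin{lemma}\label{simple}
Simple pairs are dense in $C(\Ob)\times C(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $h_1,h_2$ are smooth on $\R^N$, with gradients bounded by $K$. Fix $\eps>0$ and $n>2K/\eps$. By Sard's theorem, there is a cubic grid of mesh $1/n$ whose faces of every dimension are transversal to $\Gamma$. Surround the grid values on each coordinate axis by short open intervals, which we call walls. If they are short enough, then at each $x\in\Gamma$ the tangential gradients of those coordinates $x_i$ which lie in a wall are linearly independent.

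Let $\chi_i:\R\to[0,1]$ be smooth, alternately equal to $0$ and $1$ between the walls, with $\chi_i'\neq0$ in the walls. Let $\pi_i$ be a smooth staircase function with $|\pi_i(s)-s|\leq1/n$ and $0\leq\pi_i'\leq2|\chi_i'|/n$, such that the support of $\pi_i'$ lies inside the walls. For $k=1,2$, put
\[
\tilde h_k(x)=h_k(\pi_1(x_1),\dots,\pi_N(x_N))+\eps\sum_i\chi_i(x_i)+a\cdot x .
\]
Let $Z$ be the compact set of $x\in\Gamma$ such that $x_i\in\operatorname{supp}\pi_i'$ for some $i$. At such a point, choose a tangent vector $e$ with $e_i=\operatorname{sgn}\chi_i'(x_i)$ whenever $x_i$ is in a wall. For $a=0$ we get
\[
\partial_e\tilde h_k\geq(\eps-2K/n)\sum_i|\chi_i'(x_i)|>0 .
\]
So $Z$ contains no critical point when $a$ is small. On $\Gamma\setminus Z$, the difference $\tilde h_1-\tilde h_2$ is locally constant. For almost every $a$, both $\tilde h_1$ and $\tilde h_2|_\Gamma$ are Morse functions. Then $\tilde h$ is simple, and it lies within $C\eps$ of $h$.
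\end{proof}

Fix an open ball in $C(\Ob)\times C(\Gamma)$ and a simple pair in it. Let $\mathcal H$ be the set of all simple pairs in this ball with the same critical set $\{x^1,\dots,x^J\}$. For $h\in\mathcal H$ and an equilibrium $z$, put
\[
\delta_j(z)=R(x^j,z(x^j)).
\]
Our aim is to find $h\in\mathcal H$ for which these numbers never vanish. The next two lemmas show that few equilibria have all $\delta_j\neq0$, and that the critical values of $h$ can be moved at almost no cost in $\X^1$.

\begin{lemma}\label{sard}
Every $h\in\mathcal H$ is a uniform limit of pairs in $\mathcal H$ with the following property: for each $\delta>0$, only finitely many equilibria satisfy $\min_j|\delta_j(z)|\geq\delta$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (A family of forces). Let $(\varphi_i)$ be an orthonormal basis of $\X^2=L^2(\Omega)\oplus L^2(\Gamma)$ consisting of pairs of smooth functions which vanish near $\mathcal C$. Put $h^a=h+\sum a_i\varphi_i$, where $|a_i|\leq r_i$. We choose the $r_i>0$ so small that the series converges in $C^\infty$, is as small as we wish, and creates no new critical point. This is possible because the support of each $\varphi_i$ is a compact set without critical points. The $h^a$ then form a subset of $\mathcal H$ which is compact in $C^1$.

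Fix $\delta>0$. Let $\mathcal Z$ be the compact set of pairs $(z,a)$ such that $z$ is an equilibrium for $h^a$ with $\min_j|\delta_j(z)|\geq\delta$. Write $D_z(w)=\int_\Omega|\nabla z|^{p-2}|\nabla w|^2dx$.

\textbf{Step 2} (A local inequality). Let $(z_0,a_0)\in\mathcal Z$ and $\nabla z_0(x_0)=0$. We claim that there is a ball $B$ around $x_0$ such that
\begin{equation}\label{hardy}
\|w\|_2^2\leq C\theta\big(D_z(w)+\|w\|_2^2\big)
\end{equation}
for all $(z,a)\in\mathcal Z$ near $(z_0,a_0)$, all small $\theta$, and all $w\in C^1(\Ob)$ supported in $B\cap\{|\nabla z|<\theta\}$.

Suppose first that $x_0=x^j$. Since $\delta_j(z_0)\neq0$, this point lies in $\Omega$. Near it, $\Delta_pz=R(x,z)$ has one sign and modulus at least $\delta/2$. Testing with $w^2$ gives $\frac\delta2\|w\|_2^2\leq2\theta^{p/2}\|w\|_2D_z(w)^{1/2}$, which implies \eqref{hardy}.

Now let $x_0\notin\mathcal C$, and take $B,e,\gamma$ as in Lemma \ref{slide}. For small $s>0$, the function
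\[
Y=\frac{z(\cdot+se)-z}{s}+2\theta
\]
lies between $\theta$ and $3\theta$ on the support of $w$. For $\phi\geq0$ supported there, it satisfies
\[
\int_\Omega(A_s\nabla Y+H_s)\cdot\nabla\phi\,dx\geq(\gamma-L\theta)\int\phi\,dm .
\]
Here $A_s$ is given by \eqref{mono} and $|H_s|\leq C|\nabla z(\cdot+se)|^{p-1}$. We take $\phi=w^2/Y$, use Young's inequality, and let $s\to0$. This gives
\[
\frac{\gamma-L\theta}{3\theta}\|w\|_2^2\leq CD_z(w)+C\theta^{-2}\int_\Omega|\nabla z|^pw^2dx .
\]
Since $|\nabla z|^p\leq\theta^2$ on the support of $w$, \eqref{hardy} follows.

\textbf{Step 3} (A global inequality). Let $c$ be the constant in \eqref{mono} for $V$, and let $P_nw\in\R^n$ be the vector of the first $n$ Fourier coefficients of $w$. We claim that, for some $n$,
\begin{equation}\label{gar}
(L+1)\|w\|_2^2\leq cD_z(w)+n|P_nw|^2\qquad\text{for all }(z,a)\in\mathcal Z,\ w\in C^1(\Ob).
\end{equation}
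Otherwise there are $(z_n,a_n)\to(z_0,a_0)$ and $w_n$ such that $\|w_n\|_2=1$, $D_{z_n}(w_n)\leq C$ and $w_n\rightharpoonup0$ in $\X^2$. By Rellich's theorem, a weak limit $\mu$ of $w_n^2\,dm$ is a probability measure on $\{\nabla z_0=0\}$.

Let $B$ be as in Step 2 and let $\zeta\in C_c^1(B)$. We apply \eqref{hardy} to $w_n\zeta\chi$, where $\chi$ equals $1$ near $\{\nabla z_0=0\}$ and is supported in $\{|\nabla z_0|<\theta/2\}$. The terms containing $\nabla(\zeta\chi)$ disappear in the limit, since $\nabla z_0=0$ on the support of $\mu$. We get $\int\zeta^2d\mu\leq C\theta$ for every small $\theta$. Hence $\mu=0$, a contradiction.

\textbf{Step 4} (The area formula). Fix the coordinates $a_i$ with $i>n$, and let $\bar a=(a_1,\dots,a_n)$. To $(z,a)\in\mathcal Z$ associate $y=\bar a+nP_nz\in\R^n$. For two such pairs, we test the difference of the equations with $w=z-z'$ and use \eqref{gar}:
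\[
\|w\|_2^2\leq(\bar a-\bar a')\cdot P_nw+n|P_nw|^2\leq|y-y'|\,\|w\|_2 .
\]
So $y$ determines $(z,\bar a)$, and $y\mapsto\bar a$ is a Lipschitz map on a compact subset of $\R^n$. By the area formula, almost every $\bar a$ has finitely many preimages.

For each $k$, the set of $a$ with at least $k$ equilibria in $\mathcal Z$ is $\sigma$-compact, hence measurable. By Fubini's theorem, almost every $a$, for the product of the uniform measures, has only finitely many. It remains to let $\delta$ run through a sequence tending to zero.
\end{proof}

\begin{lemma}\label{spike}
Let $h\in\mathcal H$ and $\mathcal I\subset\{1,\dots,J\}$. There are signs $s_j=\pm1$ such that, for every small $\lambda>0$, there is a sequence $h^n\in\mathcal H$ with $\|h^n-h\|_\infty\leq\lambda$, $h^n\to h$ in $\X^1$, and $h^n(x^j)=h(x^j)+s_j\lambda$ for $j\in\mathcal I$. Here $h(x^j)$ means $h_1(x^j)$ in $\Omega$ and $h_2(x^j)$ on $\Gamma$.
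\end{lemma}

\begin{proof}
We use the usual rearrangement of critical values \cite{Mi}. In a small Morse chart around $x^j$, the relevant component of $h$ is a constant plus $|y|^2-|y'|^2$. Let $\kappa:[0,\infty)\to[0,1]$ be smooth, nonincreasing, equal to $1$ near $0$ and supported in a short interval. If the variables $y'$ are present, add $\lambda\kappa(|y|^2)\kappa(n|y'|^2)$ to this component. Otherwise subtract $\lambda\kappa(n|y|^2)$.

If $\lambda\sup|\kappa'|<1$, the new function still increases strictly along the field $(y,-y')$ away from $x^j$. For $x^j\in\Gamma$, so does $h_1$ in a small chart, since $h$ is simple. Thus the critical set is unchanged. The modification is constant near $x^j$, so the new pair is simple. The measure of its support tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Suppose that $h^n\to h$ in $C^1$ and that each $h^n$ has an equilibrium with a singular point. Limits of critical points are critical, and the equilibria converge in $C^1(\Ob)$ along a subsequence. So $h$ also has an equilibrium with a singular point. This proves that $\mathcal O$ is open.

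For $h\in\mathcal H$, let $\mathcal F(h)$ be the family of all $\mathcal I\subset\{1,\dots,J\}$ such that some equilibrium has $\delta_j=0$ for every $j\in\mathcal I$. By compactness, $\mathcal F(\tilde h)\subset\mathcal F(h)$ if $\tilde h$ is uniformly close to $h$. Choose $h\in\mathcal H$ for which $\mathcal F(h)$ has the fewest elements. Then $\mathcal F$ is constant near $h$ in $\mathcal H$. We may therefore assume that $h$ has the property stated in Lemma \ref{sard}. In particular, only countably many equilibria have all $\delta_j\neq0$.

Suppose that $\mathcal F(h)$ has a nonempty maximal element $\mathcal I$. For small $\lambda$, let $h^n$ be given by Lemma \ref{spike}. Then $\mathcal I\in\mathcal F(h^n)$. The corresponding equilibria converge, along a subsequence, to an equilibrium $z_\lambda$ for $h$ such that
\[
\delta_j(z_\lambda)=s_j\lambda\qquad(j\in\mathcal I).
\]
The $z_\lambda$ are distinct. So, for all but countably many $\lambda$, we have $\delta_i(z_\lambda)=0$ for some $i\notin\mathcal I$. Letting $\lambda\to0$ along a sequence with the same $i$, we find that $\mathcal I\cup\{i\}\in\mathcal F(h)$. This contradicts maximality.

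Hence no $\delta_j$ vanishes on any equilibrium, and $h\in\mathcal O$. By compactness, the $|\delta_j|$ are bounded away from zero, so there are finitely many equilibria. By \eqref{lyap}, each $\omega$-limit set is a connected set of equilibria, and thus a single point.
\end{proof}

\begin{remark}\label{inf}
Some condition on the forces is necessary. The following example is in the spirit of \cite{EO1}. Let $h=0$, $g(0)=0$, and $f(s)=-s$ near $0$. Let $\mathsf B$ be a Barenblatt solution of $\partial_t\mathsf B=\Delta_p\mathsf B$ with small mass, centered in $\Omega$. The function
\[
e^t\,\mathsf B\big(x,\;e^{(p-2)t}/(p-2)\big)
\]
solves \eqref{eq}--\eqref{bc} for $t\leq0$. It is supported in a small ball and tends to zero as $t\to-\infty$. Any number of such solutions with disjoint supports can be added, and their masses can be varied independently. Thus $\mathcal A$ contains cubes of every dimension.
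\end{remark}

\section{Appendix}

We prove here the Liouville theorem used in Section 2. We begin with a De Giorgi lemma. For a set in space-time, let $\mathsf m$ denote the measure of its part in the bulk plus the measure of its part on $\{x_N=0\}$.

\begin{lemma}\label{dg}
Let $0\leq\phi\leq1$ belong to $L^2(I_1;H^1(B_1^+))$. Suppose that, for almost every $t$, $\phi(t)$ is a subsolution of $\operatorname{div}(A\nabla\,\cdot)=0$, with $A=A(x,t)$ symmetric and uniformly elliptic. Suppose also that
\[
\sup_t\int_{\Gamma_1}\zeta^2(\phi-k)_+^2+\iint_{Q_1}|\nabla(\zeta(\phi-k)_+)|^2\leq C\|\zeta\|_{C^1}^2\,\mathsf m(\{\phi>k\}\cap\operatorname{supp}\zeta)
\]
for all $k\geq0$ and all $\zeta\in C_c^1(B_1\times I_1)$. If $\mathsf m(\{\phi>0\})$ is small enough, depending only on $N$, $C$ and the ellipticity, then $\phi\leq1/2$ almost everywhere on $\Gamma_{1/4}\times I_{1/4}$.
\end{lemma}

\begin{proof}
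Let $k_j=\frac12(1-2^{-j})$, $r_j=\frac14(1+2^{-j})$ and $d_j=\gamma^{j+1}$, where $\gamma$ is small. Let $\zeta_j$ be a cut-off supported in $\{|x'|<r_j,\ x_N<d_j,\ t>-r_j\}$, with $\|\zeta_j\|_{C^1}\leq C^{j+1}$. We take it equal to $1$ on $\{|x'|\leq\frac12(r_j+r_{j+1}),\ x_N\leq d_j/2,\ t\geq-r_{j+1}\}$. Put $w=\zeta_j(\phi-k_j)_+$ and
\[
X(t)=\int_{\Gamma_1}w^2,\qquad Y(t)=\int_{B_1^+}|\nabla w|^2,\qquad U_j=\sup_tX+\int Y\,dt .
\]
Let $\Theta(t)\geq0$ be the $A$-harmonic function in $B_1^+$ with the same boundary values as $w(t)$. For $s>2$ close to $2$, we claim that
\begin{equation}\label{mey}
\int_{\Gamma_1}w^s+\int_{B_1^+}\Theta^s\leq CX^{s/2-1}Y .
\end{equation}
For the first term, use H\"older's inequality and the trace theorem. For the second, note that $X\leq CY$, and put $d=\min\{1,X/Y\}$ and $\tilde w=w(1-x_N/d)_+$. Then $\|\tilde w\|_{H^1}^2\leq CY$, and $\tilde w$ is supported in a set of measure at most $Cd$. Meyers' estimate in Lipschitz domains \cite{Gr} holds for exponents near $2$, in particular for $s'=s/(s-1)$. Hence
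\[
\|\Theta\|_{L^s}\leq C\|\Theta\|_{W^{1,s'}}\leq C\|\tilde w\|_{W^{1,s'}}\leq Cd^{1/s'-1/2}Y^{1/2},
\]
which proves \eqref{mey}.

The subsolution $(\phi-k_j)_+-\Theta$ is at most $1$, and it vanishes on $\Gamma_1\cap\{\zeta_j=1\}$. By the boundary H\"older estimate \cite{LU}, it is at most $C(2^jx_N)^{\beta'}$ on the support of $\zeta_{j+1}$, for some $\beta'>0$. If $\gamma$ is small, this is at most $2^{-j-3}$. So on $\{\phi>k_{j+1}\}\cap\operatorname{supp}\zeta_{j+1}$ we have $\Theta\geq2^{-j-3}$ in the bulk, and $w\geq2^{-j-2}$ on the boundary. By \eqref{mey} and Chebyshev's inequality, $U_{j+1}\leq C^{j+1}U_j^{s/2}$. Since $U_0$ is small, $U_j\to0$.
\end{proof}

\begin{lemma}\label{liou}
Let $U$ be Lipschitz on $\overline{\R^N_+}\times(-\infty,0]$ and solve \eqref{loc} there, with $\mathbf a=V$ and $F=G=0$. Then $U$ is affine in $x$, with a slope independent of $t$.
\end{lemma}

\begin{proof}
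Let $Z$ be one of the tangential derivatives $\pm\partial_iU$, $i<N$, and suppose that $\Lambda:=\sup Z>0$.

\textbf{Step 1} (An energy inequality). The difference quotients $Z_s\leq\Lambda$ which approximate $Z$ solve a linear problem with bounded matrix $A_s$, given by \eqref{mono}. In the interior set $\{Z\neq0\}$, $U(t)$ is smooth and $A_s\to DV(\nabla U)\geq|Z|^{p-2}$.

We test with $Z_s\zeta^2$ and apply Fatou's lemma. This shows that $|Z|^{p/2}\operatorname{sgn}Z$ belongs to $L^2H^1$ locally, up to the boundary. Hence $Z$ has a trace for almost every $t$, and this trace must be the derivative of the boundary values of $U$. Next we test with $\Phi'(Z_s)\zeta^2$, where $\Phi$ is one of the convex $C^{1,1}$ functions used below, all of which vanish on $(-\infty,\Lambda/2]$. In the limit,
\begin{equation}\label{cacc}
\frac{d}{dt}\int_{x_N=0}\Phi(Z)\zeta^2+c\int\Phi''(Z)|\nabla Z|^2\zeta^2\leq\int_{x_N=0}\Phi(Z)\,\partial_t\zeta^2+C\int\frac{\Phi'(Z)^2}{\Phi''(Z)}|\nabla\zeta|^2 .
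\end{equation}
Moreover, for $k\geq\Lambda/2$ and at each time, $(Z-k)_+$ is a subsolution of a uniformly elliptic equation. Its matrix is $DV(\nabla U)$ where $Z>\Lambda/2$, and the identity elsewhere. All constants are the same for the rescalings $r^{-1}U(rx,rt)$.

\textbf{Step 2} (Limits at large scales). Let $U_\infty$ be a locally uniform limit of such rescalings, with $r=r_n\to\infty$. We claim that its derivative corresponding to $Z$ is identically $\Lambda$.

Suppose not. By (E2), there are a ball $B\Subset\R^N_+$, a compact interval $J\subset(-\infty,0)$ and $\theta\in(0,\Lambda/2)$ such that the rescaled $Z$ satisfies $Z\leq\Lambda-\theta$ on $B\times J$ for all large $n$. Multiplying $r_n$ by a small constant, we may assume $J\subset(-\infty,-1)$. Choose $\varrho\geq1$ with $B\subset B_\varrho^+$. For small $\eta>0$, take
\[
\Phi(Z)=\varphi\Big(\frac{\Lambda-Z+\eta}{\theta}\Big),\qquad\varphi(s)=(s-1-\log s)\,\mathbf 1_{\{s<1\}} .
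\]
Then $\Phi'^2\leq\Phi''$. Let $\zeta(x)$ be radial, nonincreasing, equal to $1$ on $B_\varrho$ and supported in $B_{2\varrho}$. Put $y(t)=\int_{x_N=0}\Phi(Z)\zeta^2$. By \eqref{cacc},
\[
y'+c\int|\nabla\Phi(Z)|^2\zeta^2\leq C,
\]
with constants independent of $\eta$ and $n$.

For $t\in J$, $\Phi(Z)$ vanishes on $B$. We apply the trace and Poincar\'e inequalities on each half-ball $\{\zeta^2>s\}$ and integrate in $s$. This gives $y^2\leq C\int|\nabla\Phi(Z)|^2\zeta^2$. Thus $y'\leq C-cy^2$ on $J$, and $y\leq C$ at the end of $J$. From then on until $t=0$, both $y$ and the time integral of the gradient term are bounded. Consequently, $\Phi(Z)$ is bounded in $L^1(Q_1)$ and in $L^1(\Gamma_1\times I_1)$. In $Q_1$ this yields
\[
\mathsf m(\{Z>\Lambda-\eta\})\leq C/|\log\eta| .
\]
Fix $\eta$ small. By \eqref{cacc} with $\Phi=(Z-k)_+^2$, Lemma \ref{dg} applies to $\phi=(Z-\Lambda+\eta)_+/\eta$. It gives $Z\leq\Lambda-\eta/2$ on $\Gamma_{1/4}\times I_{1/4}$.

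We scale back and let $n\to\infty$. The same bound then holds on the whole boundary. For almost every $t$, $(Z-\Lambda+\eta/2)_+$ is thus a bounded subsolution in the half-space with zero trace. By the boundary H\"older estimate at large scales, it vanishes. This contradicts the definition of $\Lambda$.

\textbf{Step 3} (Conclusion). A Lipschitz solution with constant tangential gradient is affine in $x$, by the elliptic equation. Its slope does not depend on $t$, since its time derivative is bounded. This settles the case in which the tangential gradient of $U$ is zero.

Otherwise, by Step 2, $U_\infty$ has a nonzero constant tangential gradient. So it is affine in $x$ with a nonzero constant slope. Fix $t_1\leq0$. For large $n$, Lemma \ref{flat} applies to the rescaling of $U$ by $r_n$ centered at $(0,t_1)$. It gives $\inf_\ell|U(t_1)-\ell|_r\leq C(r/r_n)^\alpha$ for each fixed $r$. Letting $n\to\infty$, we see that $U(t_1)$ is affine. As before, the slope does not depend on $t_1$.
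\end{proof}

\end{document}
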